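\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\real{\mathbb{R}}
\def\complex{\mathbb{C}}
\def\integer{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\T{\mathcal{T}}
\def\Jac{\mathcal{J}}
\def\cone{\mathbf{C}}
\def\aniso{\mathrm{aniso}}
\def\ess{\mathrm{ess}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Contact Anosov flows and magnetic translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsujii's formula for the essential spectral radius of transfer operators for contact Anosov flows. It applies to the original function spaces, in every dimension and for every smooth cocycle, and it determines the essential norm up to a factor independent of time. The approximation by a linear model is replaced by the chain rule and an ordinary differential equation.
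\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the essential spectrum of the transfer operators
\[
\L^t u=g^t\cdot u\circ F^t
\]
associated with a contact Anosov flow $F^t$ and a multiplicative cocycle $g^t$. Exponential mixing for such flows is due to Dolgopyat \cite{Do} and Liverani \cite{Li}. Tsujii proved quasi-compactness of $\L^t$ for $g^t\equiv1$ in \cite{Ts10}. In \cite{Ts12} he found the exact essential spectral radius for a general cocycle: it is given by the growth rate of $|g^t|$ divided by the square root of the unstable Jacobian.

The proof in \cite{Ts12} splits $\L^t$ into compact, hyperbolic and central parts. The hyperbolic part is treated by a Littlewood--Paley decomposition. The central part is cut twice into almost orthogonal pieces, and each piece is compared with a linear model, which is then factored as a tensor product. Later, Nonnenmacher and Zworski \cite{NZ} derived the spectral gap from a general theorem on normally hyperbolic trapping, and Faure and Tsujii \cite{FT15,FT24} refined the linear approximation to obtain the band structure of the spectrum. Both approaches go well beyond \cite{Ts12} and need more microlocal analysis. The short arguments of Dyatlov \cite{Dy} and of Ceki\'c and Guillarmou \cite{CG} give resonance-free strips when the unstable direction is one-dimensional.

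Our idea is to compute where the $L^2$ mass goes. Fix a Darboux chart and a large frequency $\lambda$ in the flow direction. The partial FBI transform of \cite{Ts12} is then a family of orthogonal projections $P_{\lambda,z}$, where $z$ is the rescaled transversal frequency. Functions in the range of $P_{\lambda,z'}$ satisfy first order equations along the contact distribution. Since the flow preserves this distribution, the chain rule transports the equations exactly. The transported equations force the mass of the image to be spread over $z$ according to a Gaussian law with covariance $I+B^{T}B$, where $B$ is the transversal derivative of $F^t$ (Proposition \ref{pp:gauss}). The height of this Gaussian is comparable to the inverse of the unstable Jacobian, and its square root is the factor in Tsujii's formula.

This one identity gives both the upper and the lower bound. In it $B$ is allowed to vary from point to point, so we need no linearization, no partition of unity beyond that of the atlas, and no almost orthogonality. We also need no rate of convergence, since the essential norm is reached by dominated convergence. No lemma from the papers above is used.

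Several ingredients have earlier sources. The function spaces and the passage to charts are those of \cite{Ts12}. The projections $P_{\lambda,z}$ go back to von Neumann \cite{vN}. The case $z=z'=0$ of Proposition \ref{pp:gauss} is a counterpart of the symbol computation in Zelditch's unitarization lemma \cite{Ze}, and for linear maps the proposition expresses the factorization found by Faure \cite{Fa}. Recognizing a Gaussian law from a differential equation for its characteristic function is a device from probability theory \cite{Ti}. The triangular splitting in Section \ref{s:upper} is a variant of that of Baladi and Tsujii \cite{BT}.

\section{The main result}

Let $M$ be a closed $C^\infty$ Riemannian manifold of dimension $2d+1$. Let $F^t$ be a $C^\infty$ Anosov flow on $M$, with generator $V$, that preserves a $C^\infty$ contact form $\alpha$. Thus there are a continuous invariant splitting $TM=\real V\oplus E_s\oplus E_u$ and constants $C,\gamma>0$ with
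\[
\|DF^t|_{E_s}\|\le Ce^{-\gamma t},\qquad \|DF^{-t}|_{E_u}\|\le Ce^{-\gamma t}\qquad(t\ge0).
\]
Invariance of $\alpha$ implies that $E_s$ and $E_u$ are transversal Lagrangian subspaces of $(\ker\alpha,d\alpha)$. Dividing $\alpha$ by the invariant function $\alpha(V)$, we assume that $V$ is the Reeb field of $\alpha$.

Let $g^t:M\to\complex\setminus\{0\}$ be a $C^\infty$ cocycle, so that $g^{t+s}=(g^t\circ F^s)\cdot g^s$. Put
\[
\Jac^t=|\det(DF^t|_{E_u})|,\qquad m(t)=\max_M\frac{|g^t|}{\sqrt{\Jac^t}},\qquad \Lambda=\lim_{t\to\infty}m(t)^{1/t}.
\]
The limit exists because $m$ is submultiplicative. Fix $r_0\ge d$ so large that $\max\Jac^t\le Ce^{2\gamma r_0t}$ for $t\ge0$. This number does not depend on $g^t$.

The essential norm $\|L\|_\ess$ of an operator is its distance to the compact operators. The essential spectral radius is $\lim_{n}\|L^n\|_\ess^{1/n}$, by Nussbaum's formula \cite{Nu}. We work on Tsujii's Hilbert spaces $H^r_\aniso(M)$, $r>0$, whose definition is recalled in Sections \ref{s:local} and \ref{s:aniso}. They satisfy $H^r(M)\subset H^r_\aniso(M)\subset H^{-r}(M)$.

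\begin{theorem}\label{th:main}
There is $t_0>0$ such that $\L^t$ extends to a bounded operator on $H^r_\aniso(M)$ for all $t\ge t_0$ and $r>0$. If $r>r_0$, there is $C>1$ such that
\begin{equation}\label{eq:main}
C^{-1}m(t)\le\|\L^t:H^r_\aniso(M)\to H^r_\aniso(M)\|_\ess\le C\,m(t)\qquad\mbox{for all }t\ge t_0.
\end{equation}
In particular, the essential spectral radius of $\L^t$ is exactly $\Lambda^t$.
\end{theorem}

The first and last assertions are \cite[Theorem 2.1]{Ts12}.

In Section \ref{s:local} we reduce the theorem to a statement on $\real^{2d+1}$. Section \ref{s:FBI} introduces the projections $P_{\lambda,z}$, and Section \ref{s:aniso} the function spaces. Section \ref{s:transfer} draws two consequences from the chain rule: a crude decay estimate and the Gaussian law. The upper and lower estimates follow in Sections \ref{s:upper} and \ref{s:lower}. The inclusions between Sobolev spaces are checked in the appendix.

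\section{Reduction to Darboux charts}\label{s:local}

\subsection{Contact diffeomorphisms}
We write points of $\real^{2d+1}$ as $p=(s,x)$ with $x=(x^+,x^-)\in\real^d\oplus\real^d$. Set $Jx=(x^-,-x^+)$ and
\[
\alpha_0=ds-Jx\cdot dx,\qquad X=(X_1,\dots,X_{2d})=\partial_x+(Jx)\,\partial_s .
\]
The dot denotes the bilinear product, also for complex vectors. The Reeb field of $\alpha_0$ is $\partial_s$. The fields $X_j$ form a frame of $\ker\alpha_0$, by which we identify $\ker\alpha_0$ with $\real^{2d}$. In $\real^{2d}$ we consider the cones
\[
\cone_+(\theta)=\{|x^-|\le\theta|x^+|\},\qquad\cone_-(\theta)=\{|x^+|\le\theta|x^-|\}.
\]

Let $F:U\to U'$ be a $C^\infty$ diffeomorphism between open subsets of the unit ball of $\real^{2d+1}$, with $F^*\alpha_0=\alpha_0$. It preserves $\partial_s$, $\ker\alpha_0$, $d\alpha_0$ and the Lebesgue measure. If $B=B_p$ is the matrix of $DF_p$ on $\ker\alpha_0$, then
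\begin{equation}\label{eq:chain}
\partial_s(u\circ F)=(\partial_su)\circ F,\qquad X(u\circ F)=B^T\,(Xu)\circ F,\qquad B^TJB=J.
\end{equation}
Put
\[
\Upsilon(p)=\det\big((I+B_p^TB_p)/2\big)^{1/2},
\]
and let $\Delta_p(z,z')$ be the distance from $(z,z')\in\real^{4d}$ to the graph $\{(B_p^T\eta,\eta)\mid\eta\in\real^{2d}\}$. This graph is the kernel of the matrix $(I,-B_p^T)$, so
\begin{equation}\label{eq:dist}
\Delta_p(z,z')^2=e\cdot(I+B_p^TB_p)^{-1}e\le|e|^2,\qquad\mbox{where }e=z-B_p^Tz'.
\end{equation}

\begin{definition}
We say that $F$ is $\varepsilon$-hyperbolic at $p$ if, for every $\eta\in\real^{2d}$,
\[
\dist(B_p^T\eta,\cone_+(1/10))\le\varepsilon|\eta|,\qquad\dist(\eta,\cone_-(1/10))\le\varepsilon|B_p^T\eta|.
\]
\end{definition}

The following is the local form of the main theorem. The Hilbert space $H^r_\aniso$ of functions on $\real^{2d+1}$ is defined in Section \ref{s:aniso}.

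\begin{theorem}\label{th:local}
Let $g\in C_0^\infty(U)$, and let $F$ be $\varepsilon$-hyperbolic on $\supp g$ with $0<\varepsilon\le1/20$. Then, for every $r>0$, the operator $\L u=g\cdot u\circ F$ extends to a bounded operator on $H^r_\aniso$. With a constant $C_0$ independent of $F$, $g$ and $\varepsilon$, it satisfies
\begin{equation}\label{eq:upper}
\|\L\|_\ess\le C_0\left(\varepsilon^r\|g\|_\infty+\sup_U\frac{|g-\partial_s^2g|}{\sqrt\Upsilon}\right)\qquad\mbox{if }r>d,
\end{equation}
and, for every segment $S\subset U$ parallel to $\partial_s$,
\begin{equation}\label{eq:lower}
\|\L\|_\ess^2\ge C_0^{-1}\int_S\frac{|g|^2}{\Upsilon}\,ds .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}
Take a finite atlas $\kappa_i:V_i\to U_i$, $1\le i\le\ell$, such that $U_i$ lies in the unit ball, $\kappa_i^*\alpha_0=\alpha$, and in every chart
\begin{equation}\label{eq:atlas}
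E_u\subset\cone_+(1/10),\qquad E_s\subset\cone_-(1/10).
\end{equation}
To construct one, take a Darboux chart centered at a given point. Compose it with a symplectic linear map in $x$ that sends $E_u$ and $E_s$ at that point to the coordinate planes, and shrink it. Any atlas as in \cite[Lemma 3.2]{Ts12} also qualifies: there, vectors outside the two cones are expanded in the past and in the future respectively, which forces (\ref{eq:atlas}).

Choose $\rho_i,\tilde\rho_i\in C_0^\infty(U_i)$ with values in $[0,1]$ such that $\sum_i\rho_i\circ\kappa_i=1$ and $\tilde\rho_i=1$ on $\supp\rho_i$. Set
\[
\iota u=(\rho_i\cdot u\circ\kappa_i^{-1})_{i},\qquad\varpi\big((u_j)_j\big)=\sum_j(\tilde\rho_ju_j)\circ\kappa_j,
\]
so that $\varpi\iota=\mathrm{Id}$. By definition, $H^r_\aniso(M)$ is the closure of $\iota(C^\infty(M))$ in $\mathbf H=\bigoplus_{i=1}^\ell H^r_\aniso$. The entries of the matrix $\mathbf L^t=\iota\L^t\varpi$ are operators of the form $u\mapsto g\cdot u\circ F$, with
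\[
F=\kappa_j\circ F^t\circ\kappa_i^{-1},\qquad g=\rho_i\cdot(\tilde\rho_j\circ F)\cdot(g^t\circ\kappa_i^{-1}).
\]
They have the following three properties on $\supp g$. All constants in this subsection are independent of $t\ge0$.

First, $F$ is $Ce^{-\gamma t}$-hyperbolic. Indeed, $|B^T\eta\cdot v|\le Ce^{-\gamma t}|\eta||v|$ for $v\in E_s$. Hence $B^T\eta$ lies within $Ce^{-\gamma t}|\eta|$ of $E_s^\perp$, and $E_s^\perp\subset\cone_+(1/10)$ by (\ref{eq:atlas}). The other inequality follows in the same way from $B^{-1}$ and $E_u$.

Second, $\Upsilon$ is comparable to $\Jac^t$. Indeed, for $h=h_u+h_s\in E_u\oplus E_s$, the quadratic form $|h|^2+|Bh|^2$ is comparable to $|Bh_u|^2+|h_s|^2$.

Third, $|g-\partial_s^2g|\le C|g^t|$. This follows from $DF\,\partial_s=\partial_s$ and the identity
\begin{equation}\label{eq:cocycle}
g^t\circ F^s=g^t\cdot(g^s\circ F^t)/g^s.
\end{equation}

By Theorem \ref{th:local}, there is thus $t_0$ such that $\mathbf L^t$ is bounded for $t\ge t_0$ and $r>0$. It maps $\mathbf H$ into $H^r_\aniso(M)$, and its restriction to this subspace is $\L^t$. For $r>r_0$, the estimate (\ref{eq:upper}) gives
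\[
\|\L^t\|_\ess\le\|\mathbf L^t\|_\ess\le C\big(e^{-\gamma rt}\|g^t\|_\infty+m(t)\big)\le C\,m(t).
\]

For the opposite inequality, let $q\in M$ realize the maximum $m(t)$. Choose $i,j$ with $\rho_i(\kappa_iq)\ge1/\ell$ and $\rho_j(\kappa_jF^tq)\ge1/\ell$. By (\ref{eq:cocycle}) and its analogue for $\Jac^t$, we have $|g|^2/\Upsilon\ge C^{-1}m(t)^2$ on a segment through $\kappa_iq$, parallel to $\partial_s$, whose length is independent of $t$. So (\ref{eq:lower}) gives $\|\mathbf L^t\|_\ess\ge C^{-1}m(t)$. Finally $\mathbf L^{t+t_0}=\L^t\circ\mathbf L^{t_0}$, whence
\[
\|\L^t\|_\ess\cdot\|\mathbf L^{t_0}\|\ge C^{-1}m(t+t_0)\ge C^{-2}m(t).
\]
This proves (\ref{eq:main}). Applying it to $\L^{nt}$ and taking $n$-th roots gives the last assertion. \qed

\medskip
The rest of the paper proves Theorem \ref{th:local}. From now on, $C_0$ stands for constants independent of $F$, $g$ and $\varepsilon$, while $C$ may depend on them. An unmarked norm is an $L^2$ norm or an operator norm between $L^2$ spaces.

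\section{Magnetic translations and the FBI transform}\label{s:FBI}

Fix a continuous even function $\langle\cdot\rangle$ with $\langle\lambda\rangle=1$ for $|\lambda|\le1$, $\langle\lambda\rangle=|\lambda|$ for $|\lambda|\ge2$, and values in $[1,2]$ in between. For $\lambda\in\real$, put
\[
k=k_\lambda=\langle\lambda\rangle^{1/2},\qquad\nu=\lambda/\langle\lambda\rangle .
\]
On functions $e^{i\lambda s}v(x)$, the fields $X$ act as $X^\lambda=\partial_x+i\lambda Jx$. We introduce the symmetric operators $D=D^\lambda=(ik)^{-1}X^\lambda$ on $L^2(\real^{2d})$ and the unitary \emph{magnetic translations}
\[
R(h)v(x)=e^{i\lambda Jx\cdot h/k}\,v(x+h/k),\qquad h\in\real^{2d}.
\]
Direct computation gives $R(h)^*=R(-h)$ and
\begin{align}
R(h)R(h')&=e^{i\nu Jh\cdot h'}R(h+h'),\label{eq:weyl}\\
-i\partial_hR(h)&=(D+\nu Jh)R(h)=R(h)(D-\nu Jh).\label{eq:dR}
\end{align}
For $z\in\real^{2d}$, define
\begin{equation}\label{eq:P}
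P_{\lambda,z}=\pi^{-d}\int e^{-iz\cdot h-|h|^2/2}R(h)\,dh .
\end{equation}
This is a self-adjoint operator of norm at most $2^d$, with kernel
\begin{equation}\label{eq:Pker}
P_{\lambda,z}(x,y)=\pi^{-d}k^{2d}\exp\big(-ikz\cdot(y-x)-k^2|y-x|^2/2+i\lambda Jx\cdot y\big).
\end{equation}
For a word $A=(j_1,\dots,j_n)$ we write $|A|=n$ and $D_A=D_{j_1}\cdots D_{j_n}$, and likewise for other vectors of operators. Let $\mathbf 1$ be the multiplication by the indicator function of $\{|x|\le1\}$.

\begin{lemma}\label{lm:P}
The following hold, with constants independent of $\lambda$ and $z$.
\begin{enumerate}
\item $\int\|P_{\lambda,z}v\|^2dz=(4\pi)^d\|v\|^2$, and for every integer $N\ge0$,
\[
\int(1+|z|)^{2N}\|P_{\lambda,z}v\|^2\,dz\le C_N\sum_{|A|\le N}\|D_Av\|^2.
\]
\item The operators $(D-z)_AP_{\lambda,z}$ and $P_{\lambda,z}(D-z)_A$ have norm at most $C_A$.
\item If $|\lambda|\ge2$, then $P_{\lambda,z}$ is an orthogonal projection and
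\begin{equation}\label{eq:annih}
(I+i\nu J)(D-z)P_{\lambda,z}=0.
\end{equation}
\item For fixed $\sigma$ and $z$, we have $\|(P_{\lambda+\sigma,z}-P_{\lambda,z})\mathbf 1\|\to0$ as $|\lambda|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Plancherel's theorem in $h$ to the function $e^{-|h|^2/2}R(h)v$ and to its derivatives, which are computed by (\ref{eq:dR}).

(2) For a Schwartz function $\phi$, (\ref{eq:dR}) and integration by parts give
\[
(D-z)\int\phi(h)\,e^{-iz\cdot h}R(h)\,dh=\int\big[(i\partial_h-\nu Jh)\phi\big](h)\,e^{-iz\cdot h}R(h)\,dh .
\]
Iterate this formula, and take adjoints for the second operator.

(3) Here $\nu^2=1$. For $\phi=e^{-|h|^2/2}$ the bracket above is $-(ih+\nu Jh)\phi$, which is annihilated by $I+i\nu J$. This proves (\ref{eq:annih}). To compute $P_{\lambda,z}^2$, use (\ref{eq:weyl}) with the variables $h/2+\eta$ and $h/2-\eta$. We get (\ref{eq:P}) with $e^{-|h|^2/2}$ replaced by
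\[
\pi^{-d}e^{-|h|^2/4}\int e^{-|\eta|^2-i\nu Jh\cdot\eta}\,d\eta=e^{-|h|^2/2}.
\]

(4) In (\ref{eq:Pker}) we have $Jx\cdot y=Jy\cdot(y-x)$. Put $h=k_\lambda(y-x)$ and $\beta=k_{\lambda+\sigma}/k_\lambda$, which tends to $1$. By Young's inequality, the norm in question is at most
\[
\pi^{-d}\int\sup_{|y|\le1}\Big|\beta^{2d}e^{-i\beta z\cdot h-\beta^2|h|^2/2+i\sigma Jy\cdot h/k_\lambda}-e^{-iz\cdot h-|h|^2/2}\Big|\,dh .
\]
This tends to $0$ by dominated convergence.
\end{proof}

The operators above also act on functions of $(s,x)$, with $s$ as a parameter. For such a function we write $u_\lambda(x)=(2\pi)^{-1/2}\int e^{-i\lambda s}u(s,x)\,ds$. By Lemma \ref{lm:P}(1), the formula
\[
\T u(\lambda,z)=(4\pi)^{-d/2}P_{\lambda,z}u_\lambda
\]
defines an isometry from $L^2(\real^{2d+1})$ into $\mathcal H=L^2\big(\real\times\real^{2d};L^2(\real^{2d})\big)$.

\section{Anisotropic Sobolev spaces}\label{s:aniso}

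\subsection{Definition}
Let $\psi_\pm$ be smooth nonnegative functions on the projective space of $\real^{2d}$ such that $\psi_++\psi_-=1$ and $\psi_\pm=1$ on $\cone_\pm(1/3)$. Put
\[
W(\zeta)=\psi_+([\zeta])\langle|\zeta|\rangle^{-2r}+\psi_-([\zeta])\langle|\zeta|\rangle^{2r},\qquad
w(\lambda,\zeta)=W\left(\frac{\zeta}{\langle|(\lambda,\zeta)|\rangle^{1/2}}\right).
\]
The space $H^r_\aniso$ is the completion of the Schwartz space for the norm
\begin{equation}\label{eq:norm}
\|u\|_r=\|\hat w\cdot\T u\|_{\mathcal H},\qquad\hat w(\lambda,z)=w(\lambda,k_\lambda z).
\end{equation}

\begin{remark}
This is exactly the norm of \cite[Section 5]{Ts12}. The partial FBI transform used there is
\[
\mathscr Tu(x,\lambda,\xi)=(2\pi)^{-d}\pi^{-d/2}k^d\int e^{-i\xi\cdot(y-x/2)-k^2|y-x|^2/2}u_\lambda(y)\,dy,
\]
and its weight is $w(\lambda,\xi+\lambda Jx)$. Substitute $\xi=kz-\lambda Jx$. Then $d\xi=k^{2d}dz$, and (\ref{eq:Pker}) shows that $|\mathscr Tu(x,\lambda,\xi)|=k^{-d}|\T u(\lambda,z)(x)|$.
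\end{remark}

Let $Q_\lambda(\tau)=1+\tau^2/(\langle\lambda\rangle+\tau)$ for $\tau\ge0$. From the definition of $w$,
\begin{equation}\label{eq:w}
\begin{aligned}
&C_0^{-1}Q_\lambda(|\zeta|)^{-r}\le w(\lambda,\zeta)\le C_0\,Q_\lambda(|\zeta|)^{r}&&\mbox{for all }\zeta,\\
&C_0^{-1}\le w(\lambda,\zeta)\,Q_\lambda(|\zeta|)^{\pm r}\le C_0&&\mbox{for }\zeta\in\cone_\pm(1/3).
\end{aligned}
\end{equation}
The function $Q_\lambda$ is increasing. For $0<\vartheta\le1$ it satisfies
\begin{equation}\label{eq:Q}
\vartheta^2Q_\lambda(\tau)\le Q_\lambda(\vartheta\tau)\le1+\vartheta Q_\lambda(\tau),\qquad\tau\le Q_\lambda(k_\lambda\tau)\le1+\tau^2 .
\end{equation}
As $|\lambda|\to\infty$, we have $Q_\lambda(k_\lambda\tau)\to1+\tau^2$ and $\hat w(\lambda,z)\to W(z)$.

\subsection{The weight near the graph}
In the sequel, $(\lambda,z')$ is the frequency before applying $\L$, and $(\mu,z)$ the frequency after. We use the abbreviations
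\begin{gather*}
\sigma=\mu-\lambda,\qquad\zeta=k_\mu z,\qquad\zeta'=k_\lambda z',\\
Z=|(z,z')|,\qquad\rho=|(\zeta,\zeta')|,\qquad\Theta=w(\mu,\zeta)/w(\lambda,\zeta').
\end{gather*}
Note that $\Theta\le C_0(1+Z)^{4r}$ by (\ref{eq:w}) and (\ref{eq:Q}). The next lemma is the only place where hyperbolicity enters the proof of Theorem \ref{th:local}.

\begin{lemma}\label{lm:weight}
Let $p\in\supp g$ and $\varepsilon\le\vartheta\le1/20$. If $\Delta_p(\zeta,\zeta')\le\vartheta\rho$, then
\[
\Theta\le C_0\max\left\{\frac{Q_\lambda(\vartheta\rho)}{Q_\mu(\rho)},\frac{Q_\mu(\vartheta\rho)}{Q_\lambda(\rho)}\right\}^r.
\]
\end{lemma}

\begin{proof}
Project $(\zeta,\zeta')$ orthogonally onto the graph and use $\varepsilon$-hyperbolicity. This shows that $\zeta$ is within $2\vartheta\rho$ of $\cone_+(1/10)$, and that $\zeta'$ is within $2\vartheta\rho$ of $\cone_-(1/10)$. Since $\sin(\arctan\frac13-\arctan\frac1{10})>\frac15$, it follows that
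\[
\big(\zeta\in\cone_+(1/3)\ \mbox{ or }\ |\zeta|\le10\vartheta\rho\big)\quad\mbox{and}\quad
\big(\zeta'\in\cone_-(1/3)\ \mbox{ or }\ |\zeta'|\le10\vartheta\rho\big).
\]
By (\ref{eq:w}) and (\ref{eq:Q}), we get $w(\mu,\zeta)\le C_0Q_\mu(\vartheta\rho)^r$ and $w(\lambda,\zeta')^{-1}\le C_0Q_\lambda(\vartheta\rho)^r$ in all cases. The longer of the two vectors has length at least $\rho/\sqrt2>10\vartheta\rho$, so it lies in its cone. The corresponding bound then improves to $C_0Q_\mu(\rho)^{-r}$ or $C_0Q_\lambda(\rho)^{-r}$.
\end{proof}

\begin{corollary}\label{cor:weight}
There is a constant $A_0$, independent of $F$, $g$ and $\varepsilon$, such that the following hold for every $p\in\supp g$.
\begin{enumerate}
\item If $\Theta>A_0\varepsilon^r$ and $Z\ge|\sigma|+1/\varepsilon$, then $\Delta_p(\zeta,\zeta')>\varepsilon\rho$.
\item If $W(z)/W(z')\ge A_0\varepsilon^r$, then
\[
W(z)/W(z')\le C_0\,(1+\Delta_p(z,z'))^{6r}\,(1+Z)^{-2r}.
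\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $\rho\ge Z\ge|\sigma|$, the numbers $Q_\mu(\rho)$ and $Q_\lambda(\rho)$ are comparable. By (\ref{eq:Q}) they are at least $|z|$ and $|z'|$ respectively, so both are at least $1/(C_0\varepsilon)$. If $\Delta_p(\zeta,\zeta')\le\varepsilon\rho$, Lemma \ref{lm:weight} with $\vartheta=\varepsilon$ and (\ref{eq:Q}) give $\Theta\le C_0\varepsilon^r$. This is excluded when $A_0\ge C_0$.

(2) Write $\Delta=\Delta_p(z,z')$. If $\Delta\ge Z/20$, use $W(z)/W(z')\le C_0(1+Z)^{4r}$. Otherwise apply Lemma \ref{lm:weight} with $\vartheta=\max\{\varepsilon,\Delta/Z\}$ and let $\mu=\lambda\to\infty$. We obtain
\[
\frac{W(z)}{W(z')}\le C_0\left(\frac{1+\vartheta^2Z^2}{1+Z^2}\right)^r\le C_0\,\varepsilon^{2r}+C_0\left(\frac{1+\Delta}{1+Z}\right)^{2r}.
\]
If $A_0\ge2C_0$, the first term on the right is at most half of the left side.
\end{proof}

\section{Transfer operators on $\real^{2d+1}$}\label{s:transfer}

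\subsection{The action at one frequency}
Fix $\lambda$. For a function $v$ on $\real^{2d}$ and an amplitude $a\in C_0^\infty(U)$, put
\[
\widetilde v=e^{-i\lambda s}\cdot(e^{i\lambda s}v)\circ F\quad\mbox{on }U,\qquad L_av=L^\lambda_av=a\cdot\widetilde v .
\]
Since $F$ preserves the measure and $U'$ lies in the unit ball, $L_a$ maps $L^2(\real^{2d})$ to $L^2(\real^{2d+1})$, and
\begin{equation}\label{eq:L2}
\|L_av\|\le\sqrt2\,\|a\|_\infty\|\mathbf 1v\|.
\end{equation}
The chain rule (\ref{eq:chain}) becomes
\begin{equation}\label{eq:chain2}
\partial_s\widetilde v=0,\qquad X^\lambda\widetilde v=B^T\,\widetilde{X^\lambda v}.
\end{equation}
Both estimates of this section are derived from these identities.

\subsection{Decay away from the graph}

\begin{lemma}\label{lm:decay}
For $a\in C_0^\infty(U)$ and $N\ge0$ there is a constant $C$ such that
\[
\|P_{\mu,z}L^\lambda_aP_{\lambda,z'}\|\le C\,(1+|\sigma|)^NZ^{-N}
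\]
whenever $\Delta_p(\zeta,\zeta')>\varepsilon\rho$ for all $p\in\supp a$.
\end{lemma}

\begin{proof}
Let $Y=k_\mu(D^\mu-z)$, $Y'=k_\lambda(D^\lambda-z')$ and $e=\zeta-B^T\zeta'$. By (\ref{eq:chain2}),
\[
e\,\widetilde v=-Y\widetilde v+B^T\,\widetilde{Y'v}+\sigma(Jx)\,\widetilde v .
\]
Taking the product with $b=a\,e/|e|^2$, we find
\[
L_a=-\sum_jY_jL_{b_j}+\sum_jL_{(Bb)_j}Y'_j+\sigma L_{b\cdot Jx}-iL_{\operatorname{div}_xb}.
\]
On $\supp a$ we have $|e|\ge\varepsilon\rho$ by (\ref{eq:dist}), and all derivatives of $e$ are $O(\rho)$. So the new amplitudes are supported in $\supp a$, and their $C^n$ norms are $O(\rho^{-1}\|a\|_{C^{n+1}})$. After $N$ iterations, $L_a$ is a finite sum of terms $\sigma^nY_AL_{a'}Y'_{A'}$ with $n+|A|+|A'|\le N$ and $\|a'\|_\infty\le C\rho^{-N}$. By Lemma \ref{lm:P}(2) and (\ref{eq:L2}), the norm to be estimated is at most $C(k_\mu+k_\lambda+|\sigma|)^N\rho^{-N}$. It remains to note that, with $k_*=\min\{k_\mu,k_\lambda\}$, we have $\rho\ge k_*Z$ and $k_\mu+k_\lambda+|\sigma|\le C_0(1+|\sigma|)k_*$.
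\end{proof}

\subsection{The Gaussian law}
The next proposition is the core of the proof.

\begin{proposition}\label{pp:gauss}
Fix $a\in C_0^\infty(U)$ and $z,z'\in\real^{2d}$. As $|\lambda|\to\infty$,
\[
\|P_{\lambda,z}L_av\|^2=\int_U\frac{e^{-\Delta_p(z,z')^2/2}}{\Upsilon(p)}\,|L_av(p)|^2\,dp+o(1),
\]
uniformly for $v$ in the unit ball of the range of $P_{\lambda,z'}$.
\end{proposition}

\begin{proof}
Let $|\lambda|\ge2$, and write $u_b=L_bv$ for amplitudes $b$ supported in $\supp a$. Fix $h\in\real^{2d}$. The sign $\approx$ will mean equality up to $O(1/k)$, uniformly in $v$ and in the parameter $\tau\in[0,1]$ below. Inner products are linear in the first variable. We claim that
\begin{equation}\label{eq:char}
\langle R(h)u_a,u_a\rangle\approx\int_Ue^{iBh\cdot z'-|Bh|^2/2}\,|u_a|^2\,dp .
\end{equation}

The claim implies the proposition. Indeed, $\|P_{\lambda,z}u_a\|^2=\langle P_{\lambda,z}u_a,u_a\rangle$ by Lemma \ref{lm:P}(3). Insert (\ref{eq:P}) and then (\ref{eq:char}). The error in (\ref{eq:char}) is at most $4\|a\|_\infty^2$ for all $h$, so dominated convergence applies. By (\ref{eq:dist}), the remaining integral in $h$ is
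\[
\pi^{-d}\int e^{-i(z-B^Tz')\cdot h-(|h|^2+|Bh|^2)/2}\,dh=\Upsilon(p)^{-1}e^{-\Delta_p(z,z')^2/2}.
\]

To prove (\ref{eq:char}), note first that $v$ is smooth and that $\|u_b\|$ and $\|Du_b\|$ are $O(1)$, by Lemma \ref{lm:P}(2) and (\ref{eq:chain2}). Also, both $D$ and $R=R(\tau h)$ commute with the multiplication by a function in $C_0^\infty(U)$ up to an operator of norm $O(1/k)$. Every coefficient below multiplies, or is paired with, a function supported in $\supp a$. We may therefore cut it off outside a neighborhood of $\supp a$ and use this commutation.

Consider the complex vector field
\[
c=h-i\nu B^{-1}JBh\qquad\mbox{on }U.
\]
Since $B^TJB=J$, it satisfies
\[
c+\bar c=2h,\qquad Bc=(I-i\nu J)Bh,\qquad\bar c\cdot Jh=i\nu|Bh|^2.
\]
By (\ref{eq:annih}), $\eta\cdot(D-z')v=0$ for every vector $\eta$ in the range of $I-i\nu J$. Hence (\ref{eq:chain2}) gives $c\cdot D\widetilde v=(Bc\cdot z')\,\widetilde v$, and so
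\begin{equation}\label{eq:c}
c\cdot Du_b\approx(Bc\cdot z')\,u_b\qquad\mbox{in }L^2.
\end{equation}
For the conjugate field, we use $RD=(D+2\nu\tau Jh)R$, which follows from (\ref{eq:dR}). We then move $\bar c\cdot D$ to the other side of the inner product and apply (\ref{eq:c}) to $u_a$:
\begin{align*}
\langle R\,(\bar c\cdot D)u_b,u_a\rangle
&\approx\langle\bar c\cdot(D+2\nu\tau Jh)Ru_b,u_a\rangle\\
&\approx\langle Ru_b,c\cdot Du_a\rangle+\langle2i\tau|Bh|^2Ru_b,u_a\rangle\\
&\approx\langle R\,(B\bar c\cdot z'+2i\tau|Bh|^2)u_b,u_a\rangle .
\end{align*}
By (\ref{eq:dR}), $\partial_\tau R=iR\,(h\cdot D)=\frac i2R\,(c+\bar c)\cdot D$. Adding the last two estimates gives
\begin{equation}\label{eq:ode}
\langle(\partial_\tau R)u_b,u_a\rangle\approx\langle R\,(iBh\cdot z'-\tau|Bh|^2)u_b,u_a\rangle .
\end{equation}
Now take the amplitudes
\[
b_\tau=a\cdot\exp\big(i(1-\tau)Bh\cdot z'-(1-\tau^2)|Bh|^2/2\big),
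\]
which are bounded in $C^1$ and satisfy $\partial_\tau b_\tau=-(iBh\cdot z'-\tau|Bh|^2)b_\tau$. By (\ref{eq:ode}), the function $\tau\mapsto\langle R(\tau h)u_{b_\tau},u_a\rangle$ has derivative $O(1/k)$. Its values at $\tau=1$ and $\tau=0$ are the two sides of (\ref{eq:char}).
\end{proof}

\section{The upper estimate}\label{s:upper}

In this section we prove that $\L$ is bounded and satisfies (\ref{eq:upper}).

\subsection{The lift of the transfer operator}
The operator $\widehat\L=\T\L\T^*$ on $\mathcal H$ has norm at most $\|g\|_\infty$. Fourier inversion in $s$ gives
\[
(\L u)_\mu=(2\pi)^{-1/2}\int(L^\lambda_gu_\lambda)_{\mu-\lambda}\,d\lambda .
\]
So, on functions with bounded support in $(\lambda,z')$, the lift $\widehat\L$ is given by the operator-valued kernel
\[
K(\mu,z;\lambda,z')\,v=(2\pi)^{-1/2}(4\pi)^{-d}\,\big(P_{\mu,z}L^\lambda_gP_{\lambda,z'}v\big)_\sigma .
\]
The function in parentheses is supported in $|s|\le1$, and $\partial_sL_a=L_{\partial_sa}$ by (\ref{eq:chain2}). Integration by parts in $s$ therefore yields
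\begin{equation}\label{eq:K}
\|K\|\le(1+\sigma^2)^{-n}\,\|P_{\mu,z}L^\lambda_{g_n}P_{\lambda,z'}\|,\qquad g_n=(1-\partial_s^2)^ng,\quad n\ge0.
\end{equation}

Let $\tilde w$ be the largest integer power of $2$ not exceeding $\hat w$. Let $E_l$ be the multiplication by the indicator function of $\{\tilde w=2^l\}$. We split $\tilde w\widehat\L\tilde w^{-1}=S+T$, where
\[
S=\sum_{n\in\integer,\ 2^n\le2A_0\varepsilon^r}2^n\sum_{l\in\integer}E_{l+n}\widehat\L E_l .
\]
The $E_l$ are mutually orthogonal projections, so each inner sum has norm at most $\|g\|_\infty$. Hence
\begin{equation}\label{eq:S}
\|S\|\le4A_0\,\varepsilon^r\|g\|_\infty .
\end{equation}
The ratio $\tilde w(\mu,z)/\tilde w(\lambda,z')$ is less than $2\Theta$. So the kernel of the remainder $T$ has norm at most $2\kappa$, where
\[
\kappa=\Theta\,\|K\|\quad\mbox{if }\Theta>A_0\varepsilon^r,\qquad\kappa=0\quad\mbox{otherwise.}
\]
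To estimate $T$ we use the following consequence of the inequalities of Cauchy--Schwarz and Young. If a kernel is bounded in norm by a function $\Phi(\sigma,z,z')$, then its operator on $\mathcal H$ has norm at most
\begin{equation}\label{eq:young}
[\Phi]=\int\Big(\iint\Phi(\sigma,z,z')^2\,dz\,dz'\Big)^{1/2}d\sigma .
\end{equation}

\subsection{Boundedness}
For every $N$ there is $C$ such that
\begin{equation}\label{eq:dom}
\kappa\le C\,(1+|\sigma|+Z)^{-N}.
\end{equation}
Indeed, $\Theta$ grows polynomially in $Z$. If $Z<|\sigma|+1/\varepsilon$, then (\ref{eq:K}) with large $n$ suffices. If $Z\ge|\sigma|+1/\varepsilon$ and $\kappa\neq0$, then Corollary \ref{cor:weight}(1) allows us to apply Lemma \ref{lm:decay} to the right side of (\ref{eq:K}). Taking the exponent in that lemma large, and then $n$ larger, gives (\ref{eq:dom}).

By (\ref{eq:young}) and (\ref{eq:dom}), $T$ is bounded. For a Schwartz function $u$, truncating $\T u$ to bounded sets of $(\lambda,z')$ and passing to the limit gives
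\[
\tilde w\,\T\L u=(S+T)\,\tilde w\,\T u .
\]
Since $\frac12\|u\|_r\le\|\tilde w\T u\|\le\|u\|_r$, the operator $\L$ is bounded on $H^r_\aniso$ for every $r>0$. It is conjugate by $\tilde w\T$ to the restriction of $S+T$ to a closed invariant subspace, so
\begin{equation}\label{eq:ST}
\|\L\|_\ess\le2\|S\|+2\|T\|_\ess .
\end{equation}

\subsection{The essential norm}
By (\ref{eq:Pker}), the Hilbert--Schmidt norm of $\mathbf 1P_{\lambda,z'}$ is $O(k^d)$. By (\ref{eq:L2}), the same is true of $K$. So the part of $T$ where $|\lambda|+|\sigma|+Z\le n$ is a Hilbert--Schmidt operator, and
\[
\|T\|_\ess\le2[\Phi_n],\qquad\Phi_n(\sigma,z,z')=\sup\{\kappa\mid\ |\lambda|>n-|\sigma|-Z\}.
\]
The functions $\Phi_n$ are lower semicontinuous and obey the bound (\ref{eq:dom}). They decrease to $\Phi_\infty=\limsup_{|\lambda|\to\infty}\kappa$. By dominated convergence, $\|T\|_\ess\le2[\Phi_\infty]$.

Fix $\sigma,z,z'$ and let $|\lambda|\to\infty$. Then $\Theta\to W(z)/W(z')$. If this limit is less than $A_0\varepsilon^r$, then $\Phi_\infty=0$. Otherwise we use (\ref{eq:K}) with $n=1$, replace $P_{\mu,z}$ by $P_{\lambda,z}$ using Lemma \ref{lm:P}(4), and apply Proposition \ref{pp:gauss}. Together with Corollary \ref{cor:weight}(2), this gives
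\begin{align*}
\Phi_\infty&\le\frac{\sqrt2}{1+\sigma^2}\,\sup_{p\in\supp g}\left(\frac{W(z)}{W(z')}\,e^{-\Delta_p(z,z')^2/4}\,\frac{|g_1(p)|}{\sqrt{\Upsilon(p)}}\right)\\
&\le\frac{C_0}{(1+\sigma^2)(1+Z)^{2r}}\,\sup_U\frac{|g_1|}{\sqrt\Upsilon}.
\end{align*}
For $r>d$, the function $(1+Z)^{-2r}$ belongs to $L^2(\real^{4d})$. Hence $\|T\|_\ess\le C_0\sup|g_1|/\sqrt\Upsilon$. With (\ref{eq:S}) and (\ref{eq:ST}), this proves (\ref{eq:upper}).

\section{The lower estimate}\label{s:lower}

It remains to prove (\ref{eq:lower}). The image of the segment $S$ in that estimate lies on a line $\{x=x'\}$ with $|x'|<1$. Fix $\beta\in C_0^\infty(\real)$ equal to $1$ on $[-1,1]$. For $\lambda\ge2$, set
\[
v^\lambda(x)=\pi^{-d/2}k^d\,e^{-i\lambda Jx'\cdot x-k^2|x-x'|^2/2},\qquad u^\lambda(s,x)=\beta(s)\,e^{i\lambda s}\,v^\lambda(x).
\]
The function $v^\lambda$ has norm $1$. By (\ref{eq:Pker}) it is a multiple of $P_{\lambda,0}(\cdot,x')$, so it lies in the range of the projection $P_{\lambda,0}$.

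We first bound $\|u^\lambda\|_r$. In the variable $y=k_\lambda(x-x')$, and after removing the factor $e^{-i\lambda Jx'\cdot x}$, the operator $X^\mu$ reads
\[
k_\lambda(\partial_y+iJy)+i\sigma J(x'+y/k_\lambda).
\]
Hence $\|D^\mu_Av^\lambda\|\le C_A(1+|\sigma|)^{|A|}$. We have $(u^\lambda)_\mu=\hat\beta(\sigma)v^\lambda$ with $\hat\beta$ rapidly decreasing, and $\hat w(\mu,z)\le C_0(1+|z|)^{2r}$. So Lemma \ref{lm:P}(1) gives
\[
\int\hat w(\mu,z)^2\,\|\T u^\lambda(\mu,z)\|^2\,dz\le C_0\,(1+|\mu-\lambda|)^{-2}.
\]
Thus $\|u^\lambda\|_r\le C_0$, and $u^\lambda\to0$ weakly in $H^r_\aniso$ as $\lambda\to\infty$. Compact operators send this family to $0$ in norm, so
\begin{equation}\label{eq:weak}
\|\L\|_\ess\ge C_0^{-1}\liminf_{\lambda\to\infty}\|\L u^\lambda\|_r .
\end{equation}

Next, $\L u^\lambda=e^{i\lambda s}f$ with $f=L^\lambda_gv^\lambda$. Since $\hat w\ge C_0^{-1}$ for $|z|\le1$,
\[
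\|\L u^\lambda\|_r^2\ge C_0^{-1}\int_{|z|\le1}\int\|P_{\lambda+\sigma,z}f_\sigma\|^2\,d\sigma\,dz .
\]
The functions $f_\sigma$ are supported in $|x|\le1$, and $\|f_\sigma\|\le C(1+\sigma^2)^{-1}$ by integration by parts. For fixed $z$, Lemma \ref{lm:P}(4), dominated convergence and Plancherel's theorem show that the inner integral is $\|P_{\lambda,z}f\|^2+o(1)$. Apply Proposition \ref{pp:gauss} with $z'=0$, noting that $\Delta_p(z,0)\le|z|\le1$. With $G=(|g|^2/\Upsilon)\circ F^{-1}\in C_0^\infty(U')$, we get
\[
\|P_{\lambda,z}f\|^2\ge e^{-1/2}\iint G(s,x)\,|v^\lambda(x)|^2\,ds\,dx+o(1)=e^{-1/2}\int G(s,x')\,ds+o(1).
\]
The last integral is at least $\int_S|g|^2\Upsilon^{-1}ds$. Fatou's lemma in $z$ and (\ref{eq:weak}) now give (\ref{eq:lower}). This completes the proof of Theorem \ref{th:local}, and hence of Theorem \ref{th:main}.

\appendix

\section{Comparison with Sobolev spaces}

We check that $H^r(M)\subset H^r_\aniso(M)\subset H^{-r}(M)$. Put $\Xi(\lambda,z)=k^2+k|z|$. Since $Q_\lambda(k|z|)\le\Xi$, (\ref{eq:w}) gives $C_0^{-1}\Xi^{-r}\le\hat w\le C_0\Xi^r$. For an integer $N\ge0$, Lemma \ref{lm:P}(1) implies
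\[
\int\Xi^{2N}\|P_{\lambda,z}v\|^2\,dz\le C_N\sum_{|A|\le N}\langle\lambda\rangle^{2(N-|A|)}\|X^\lambda_Av\|^2 .
\]
Let $\chi\in C_0^\infty(\real^{2d+1})$ equal $1$ on the unit ball. Taking $v=(\chi\phi)_\lambda$ and integrating in $\lambda$, we obtain
\[
\|\Xi^r\,\T(\chi\phi)\|\le C\|\phi\|_{H^r}
\]
for integer $r$, and then for all $r\ge0$ by complex interpolation. If $u$ is smooth and supported in the unit ball, it follows that $\|u\|_r\le C\|u\|_{H^r}$ and
\[
|\langle u,\phi\rangle|=|\langle\T u,\T(\chi\phi)\rangle|\le C\|u\|_r\|\phi\|_{H^r},
\]
that is, $\|u\|_{H^{-r}}\le C\|u\|_r$. Finally, if a sequence of such functions tends to $0$ in $H^{-r}$, then its transforms tend to $0$ pointwise. So the induced map from the completion to $H^{-r}$ is injective. Applying this to the components of $\iota u$ proves both inclusions.

\end{document}
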